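\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\rr{\mathbb R}
\def\OO{\mathcal O}
\def\NN{\mathcal N}
\def\KK{\mathcal K}
\def\one{\mathbf 1}
\def\ep{\varepsilon}
\def\na{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }
\def\qed{\hfill$\Box$\medskip}

\title{\bf Almost sure extinction and selection of the extinction profile for the total variation flow with linear multiplicative noise}
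\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe how solutions to the stochastic total variation flow $dX=\dv(\na X/|\na X|)dt+X\,dW$ disappear. The domain is bounded and convex in $\rr^N$, $N\ge2$, and the initial datum is any nonzero function in $L^q$, $q>N$. The noise, of any intensity, acts on every Dirichlet eigenmode and is taken in the It\^o or the Stratonovich sense. We prove that the extinction time $\tau$ is almost surely finite and that, almost surely, every cluster point of $X(t)/(\tau-t)$ as $t\uparrow\tau$ has the form $\pm\frac{\Per(E)}{|E|}\one_E$ with $E$ calibrable. For $N\le7$ the quotient converges. Thus the noise removes all the sign-changing, staircase and continuously varying profiles of the deterministic flow, and it makes the profile unique.\\
{\bf Keywords:} total variation flow, multiplicative noise, finite time extinction, extinction profile, calibrable set, selection by noise.
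\end{abstract}

\section{Introduction}

This paper is about the extinction of solutions to the singular stochastic diffusion equation
\begin{equation}\label{eq}
\begin{array}{l}
dX=\dv\Big(\dfrac{\na X}{|\na X|}\Big)dt+\kappa\mu X\,dt+X\,dW\quad\mbox{in }(0,\infty)\times\OO,\\[3mm]
X=0\ \mbox{ on }(0,\infty)\times\partial\OO,\qquad X(0)=x .
\end{array}
\end{equation}
Here $\OO\subset\rr^N$, $N\ge2$, is a bounded convex domain with smooth boundary, $\kappa\in\rr$, and
$$W(t)=\sum_{k\ge1}\mu_ke_k\beta_k(t),\qquad \mu=\sum_{k\ge1}\mu_k^2e_k^2 .$$
The $e_k$ are the orthonormal eigenfunctions of the Dirichlet Laplacian, with $e_1>0$, and the $\beta_k$ are independent Brownian motions. The value $\kappa=0$ gives the It\^o equation of Barbu and R\"ockner \cite{BR}, and $\kappa=\frac12$ gives its Stratonovich counterpart. As in \cite{BR}, our standing hypothesis is
\begin{itemize}\item[(H1)] $\sum_k|\mu_k|\,|\na e_k|_\infty<\infty$.\end{itemize}
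It makes $W$ a Wiener process in $C^1(\overline\OO)$. Where indicated, we also require
\begin{itemize}\item[(H2)] $\mu_k\ne0$ for every $k$.\end{itemize}
The coefficients may be arbitrarily small and may decay arbitrarily fast.

The total variation flow models faceted crystals and is used in image restoration. Andreu, Caselles, D\'\i az and Maz\'on \cite{ACDM} showed that a bounded solution $u$ of the deterministic flow vanishes at a finite time $T$. They also showed that, along a sequence $t\uparrow T$, the quotient $u(t)/(T-t)$ tends to a nonzero solution of
\begin{equation}\label{eig}
-\dv(\na v/|\na v|)=v .
\end{equation}
Such a limit is called an \emph{extinction profile}. Every solution of \eqref{eig} occurs as a profile, because $(1-t)^+v$ solves the flow. These solutions form continua, and they may change sign or take infinitely many values. For instance, if $B_r\subset B_R\subset\OO$ are balls about the origin, then
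$$v=\tfrac Nr\one_{B_r}+\tfrac{N-1}{|\xi|}\one_{B_R\setminus B_r}$$
is one. So one wants to know whether the whole family $u(t)/(T-t)$ converges, and which profiles are actually observed. In one dimension the profile was identified by Bonforte and Figalli \cite{BF}. Sufficient conditions for uniqueness in an abstract setting are given in \cite{BB,BBCN}. We know of no result that gives convergence for all bounded data when $N\ge3$.

For the stochastic equation, well-posedness was established in \cite{BR}, together with extinction with positive probability for small data and $N\le3$. Almost sure extinction is known for the sign fast diffusion equation (Gess \cite{G}), for classes of coercive equations and inclusions in a Gelfand triple \cite{FHL,HLL}, and for the total variation flow with conservative gradient noise when $N\le2$ \cite{MR}. These works do not describe the solution near its extinction time.

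We answer both questions for \eqref{eq} under (H2), for every initial datum in $L^q(\OO)$, $q>N$ (Theorem \ref{main}). In all dimensions, only profiles with a single nonzero value occur. For $N\le7$ the profile is unique. We also prove that extinction is certain for all such data exactly when $\kappa\le\frac12$ (Theorem \ref{ext}).

Our approach to the first result follows the general idea, due to Pemantle \cite{P} and developed in \cite{Be}, that vanishing noise prevents convergence to unstable equilibria. The usual tools, namely linearization and invariant manifolds, are not available for \eqref{eq}. We replace them by the elementary inequality $y+\delta(y-k)^+\ge(1+\delta)y-\delta k$. By comparison and homogeneity, it determines the effect of the perturbation $\delta(y-k)^+$ all the way to the extinction time. For uniqueness, we show that the region swept by a drifting profile would be bounded by a minimal surface on one side and by a surface of constant positive mean curvature on the other. Such a region cannot be thin. For almost sure extinction, we remove small caps from the convex hull of the support. This combines the local energy method of \cite{ADS} with the rescaling of \cite{BR}, in which we freeze the noise at one time as in \cite{G}.

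\section{Preliminaries}

We fix $q>N$. We write $|\cdot|_p$ for the norm of $L^p=L^p(\OO)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$. Functions on $\OO$ are extended by zero, and $\Per$ is the perimeter in $\rr^N$. Positive constants $c,C$ may change from line to line.

For $u\in L^2$ let $\phi(u)=|Du|(\rr^N)\in[0,\infty]$. This is the functional used in \cite{BR}. We have $H\in\partial\phi(u)$ if and only if
\begin{equation}\label{sub}
\langle H,u\rangle=\phi(u)\quad\mbox{and}\quad\langle H,g\rangle\le\phi(g)\ \mbox{ for all }g\in L^2 .
\end{equation}
An \emph{eigenfunction} is a function $v\ne0$ with $v\in\partial\phi(v)$. It is \emph{flat} if $v=\pm h\one_E$ with $h>0$. In that case $h=\Per(E)/|E|$, and $E$ is called \emph{calibrable}.

We recall some facts about the deterministic problem
\begin{equation}\label{det}
U'+\partial\phi(U)\ni F,\qquad U(0)=y
\end{equation}
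(see \cite{ACM,BC1,BC2,Br}). For $F=0$ we write $U(t)=S(t)y$. The operator $\partial\phi$ is completely accretive. Hence two solutions satisfy
\begin{equation}\label{comp}
|(U(t)-\tilde U(t))^+|_p\le|(y-\tilde y)^+|_p+\int_0^t|(F-\tilde F)^+|_p\,ds,\qquad1\le p\le\infty,
\end{equation}
and the same inequality holds without the positive parts. Moreover,
\begin{equation}\label{cc}
\NN(S(t)y-S(t)\tilde y)\le\NN(y-\tilde y),
\end{equation}
where, here and below, $\NN$ is any of the functionals
$$\NN(y)=|y|_p\quad(1\le p\le q),\qquad\NN(y)=|(\pm y-k)^+|_2\quad(k\ge0).$$
By homogeneity, $S(\lambda t)(\lambda y)=\lambda S(t)y$ for $\lambda>0$. For every $t>0$, the right derivative $-H(t)$ of $S(t)y$ exists, $H(t)\in\partial\phi(S(t)y)$, and
\begin{equation}\label{reg}
\phi(S(t)y)\le|y|_2^2/(2t),\qquad|H(t)|_q\le2|y|_q/t .
\end{equation}
The Sobolev inequality gives $|S(t)y|_N\le(|y|_N-c_0t)^+$ with $c_0>0$. Therefore the deterministic extinction time $T(y)$ of $y\in L^N$ is finite. It is positive for $y\ne0$, and
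\begin{equation}\label{T}
T(\lambda y)=\lambda T(y),\qquad|T(y)-T(\tilde y)|\le|y-\tilde y|_N/c_0 .
\end{equation}
An eigenfunction satisfies $S(t)v=(1-t)^+v$ and $T(v)=1$.

We shall use the homogeneity argument of B\'enilan and Crandall \cite{BC1} in the following form. For $0\le t<1$, apply \eqref{cc} to the data $y/(1-t)$ and $ty/(1-t)$ at time $t/(1-t)$. This gives $\NN\big((S(t)y-tS(1)y)/(1-t)\big)\le\NN(y)$, and so
\begin{equation}\label{key}
\NN\Big(\frac{S(t)y}{1-t}\Big)\le\NN(y)+\frac{C\,|S(1)y|_q}{1-t}.
\end{equation}

The paper is organized as follows. Section 3 states the results and Section 4 collects two estimates. The three parts of Theorem \ref{main} are proved in Sections 5, 6 and 7, and Theorem \ref{ext} is proved in Section 8. A barrier construction is deferred to the Appendix.

\section{Definition of solutions and the main results}

\begin{definition}\label{def}{\rm
Let $x\in H^1_0(\OO)$. A solution to \eqref{eq} is an adapted process $X$, continuous in $L^2$ and belonging to $L^2((0,t)\times\Omega;H^1_0(\OO))$ for all $t$, such that
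$$X(t)=x+\int_0^t(\dv z+\kappa\mu X)\,ds+\int_0^tX\,dW\quad\mbox{in }H^{-1}(\OO)$$
for a progressively measurable field $z$ with $|z|\le1$ and $z\cdot\na X=|\na X|$. For $x\in L^2$, the solution is the limit in $L^2(\Omega;C([0,t];L^2))$, for all $t$, of the solutions with data $x_n\in H_0^1(\OO)$, $x_n\to x$ in $L^2$.}
\end{definition}

For $\kappa=0$ this is the variational solution of \cite[Theorem 3.2 and Remark 3.6]{BR}. It is constructed there as the limit in $L^2(\Omega;C([0,t];L^2))$ of regularized solutions $X_\lambda$ that obey a uniform $H^1_0$ bound \cite[Lemma 5.3]{BR}. The field $z$ is a weak limit of the regularized fluxes, and $z\cdot\na X=|\na X|$ follows by comparing the It\^o formulas for $|X_\lambda|_2^2$ and $|X|_2^2$. Multiplication by $\mu\in C^1(\overline\OO)$ is bounded on $L^2$ and on $H_0^1$, so the term $\kappa\mu X$ only changes the Gronwall constants in this construction. A source in $L^2(0,t;H^1_0)$ is equally harmless, so the solution of \eqref{det} with smooth data has the same form. Uniqueness follows from monotonicity.

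For $p\ge2$, It\^o's formula and monotonicity show that $x\mapsto X$ is Lipschitz from $L^p$ to $L^p(\Omega;C([0,t];L^p))$. Thus $X$ is a continuous strong Markov process in $L^p$, and it vanishes after
$$\tau=\inf\{t\ge0:\ X(t)=0\}.$$
The It\^o computations below are made for smooth data, approximating $|r|^p$ by functions with bounded second derivative. The resulting inequalities pass to general data by this Lipschitz dependence.

\begin{theorem}\label{main}
Let $0\ne x\in L^q(\OO)$, $q>N$, and $\kappa\in\rr$. Set $w(t)=X(t)/(\tau-t)$. The following hold almost surely on $\{\tau<\infty\}$.
\begin{itemize}
\item[\rm(i)] The family $\{w(t)\}_{t<\tau}$ is bounded in $L^q$ and relatively compact in $L^p$ for $p<q$. Its cluster points as $t\uparrow\tau$ are eigenfunctions.
\item[\rm(ii)] Under {\rm(H2)}, every cluster point is flat. All of them have the same sign, the same height $h$ and the same volume $|E|$.
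\item[\rm(iii)] Under {\rm(H2)}, if $N\le7$, there are a random sign and a random calibrable set $E$ with $C^1$ boundary such that
$$\lim_{t\uparrow\tau}\frac{X(t)}{\tau-t}=\pm\frac{\Per(E)}{|E|}\,\one_E\quad\mbox{in }L^p(\OO)\mbox{ for all }p<q.$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{ext}
Assume $\mu_1\ne0$. If $\kappa\le\frac12$, then $\PP[\tau<\infty]=1$ for every $x\in L^q(\OO)$, $q>N$. If $\kappa>\frac12$, then $\PP[\tau=\infty]>0$ whenever $x$ is a sufficiently large constant.
\end{theorem}

So, for the It\^o and the Stratonovich equations under (H2), the conclusions of Theorem \ref{main} hold with probability one.

\begin{remark}{\rm
Part (ii) is false without noise, as the example in the Introduction shows. The restriction $N\le7$ in (iii) comes from the regularity theory of minimal surfaces. For $N\ge8$ we do not prove that the set $E$ is independent of the subsequence. We also make no claim that $E$ is connected.}
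\end{remark}

\section{Two basic estimates}

Let $b$ be a bounded deterministic function on $[0,r]$ with values in the span of finitely many $e_k$ for which $\mu_k\ne0$. Set $\|b\|_*^2=\int_0^r\sum_k\mu_k^{-2}\langle b,e_k\rangle^2dt$. By Girsanov's theorem, $W-\int_0^\cdot b\,ds$ is a copy of $W$ under an equivalent measure $\QQ$. Under $\QQ$, equation \eqref{eq} has the additional drift $bX$. Since $\E(d\QQ/d\PP)^2=e^{\|b\|_*^2}$, every event $A$ satisfies
\begin{equation}\label{gir}
\PP[A]\ge e^{-\|b\|_*^2}\,\QQ[A]^2 .
\end{equation}

\begin{lemma}\label{stab}
Let $p\ge2$, $r\le1$ and $\int_0^r|b|_\infty dt\le1$. Let $U$ solve \eqref{det} with $U(0)=x$ and $F\in L^\infty(0,r;L^p)$. Writing $\|\cdot\|$ for the norm of $L^p(\QQ)$, we have $\|\sup_{t\le r}|X|_p\|\le C|x|_p$ and
$$\Big\|\sup_{t\le r}|X-U|_p\Big\|\le C\sqrt r\,|x|_p+C\int_0^r\big\|\,|bX-F|_p\big\|\,dt .$$
The constant is independent of $x,r,b,F$.
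\end{lemma}

\pf{Proof} The first bound follows from It\^o's formula and the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities. Let $D=X-U$. The diffusion terms make a nonpositive contribution to $d|D|_p^p$, so
$$d|D|_p^p\le p|D|_p^{p-1}|\kappa\mu X+bX-F|_p\,dt+C|D|_p^{p-2}|X|_p^2\,dt+dM,$$
with $d\langle M\rangle\le C|D|_p^{2p-2}|X|_p^2dt$. Apply the BDG inequality and absorb the powers of $\sup|D|_p$ by Young's inequality. \qed

\begin{lemma}\label{hit}
Let $I\ge0$ be a continuous adapted process with deterministic $I(0)$. Assume that
$$dI\le\big(-\alpha(I\wedge1)^{1-\theta}+mI\big)dt+dM,$$
where $M$ is a continuous local martingale, $\alpha>0$, $m\ge0$ and $0<\theta<1$. Then
$$\PP[I>0\mbox{ on }[0,t]]\le e^{\theta mt}\big(1+(\theta\alpha t)^{-1}\big)I(0)^\theta .$$
\end{lemma}

\pf{Proof} We may assume $0<I(0)<1$. Let $\sigma$ be the exit time of $I$ from $(1/n,1)$. By It\^o's formula and concavity, $e^{-\theta ms}I(s)^\theta+\theta\alpha\int_0^se^{-\theta ms'}ds'$, stopped at $\sigma$, is a nonnegative supermartingale. Hence $\PP[\sigma\le t,\,I(\sigma)=1]+\theta\alpha t\,\PP[\sigma>t]\le e^{\theta mt}I(0)^\theta$. Let $n\to\infty$. \qed

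For $p\ge N$, the Sobolev inequality gives $\int|\na|X|^{p-1}|\,d\xi\ge c|X|_p^{p-1}$. So Lemma \ref{hit} applies to $I=|X|_p^p$ with $\theta=1/p$. We obtain the following version of \cite[Theorem 7.1]{BR}:
\begin{equation}\label{small}
\PP[\tau>t]\le C|x|_p/t,\qquad0<t\le1,\quad p\ge N .
\end{equation}

\section{The rate of extinction}

\begin{proposition}\label{rate}
Theorem {\rm\ref{main}(i)} holds. Moreover, almost surely on $\{\tau<\infty\}$, each functional $\NN$ other than $|\cdot|_q$ is constant on the set of cluster points of $w$.
\end{proposition}

\pf{Proof} {\it Step 1.} Since $\tau-r$ is not a stopping time, we work on dyadic grids. Fix $0<\gamma<\frac12-\frac1q$ and set $\ep_n=2^{-\gamma n}$. For $t\in2^{-n}\mathbb Z\cap[0,n]$, consider the events
$$\Big\{\sup_{s\le2^{1-n}}|X(t+s)-S(s)X(t)|_q>\ep_n|X(t)|_q\Big\},\qquad\big\{|X(t)|_q\le8^{-n},\ \tau>t+2^{-n-1}\big\}.$$
By the Markov property, Lemma \ref{stab} and \eqref{small}, their probabilities are at most $C2^{-nq(1/2-\gamma)}$ and $C4^{-n}$. These bounds are summable over all pairs $(n,t)$. So almost surely only finitely many of the events occur.

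Fix such a path with $\tau<\infty$, and let $n$ be large. Choose $t_n\in2^{-n}\mathbb Z$ with $r_n:=\tau-t_n\in[2^{-n},2^{1-n})$. Then $\theta_n:=r_{n+1}/r_n\in(\frac14,\frac34)$. With $x_n=w(t_n)$, homogeneity gives
\begin{equation}\label{po}
\Big|w(t_n+sr_n)-\frac{S(s)x_n}{1-s}\Big|_q\le\frac{\ep_n|x_n|_q}{1-s}\quad(0\le s<1),\qquad|S(1)x_n|_q\le\ep_n|x_n|_q .
\end{equation}
We also have $|x_n|_q\ge8^{-n}$.

{\it Step 2.} Take $s=1-\theta_n$ in \eqref{po} and use \eqref{key}. This yields
$$\NN(x_{n+1})\le\NN(x_n)+C\ep_n|x_n|_q .$$
The case $\NN=|\cdot|_q$ shows that $(x_n)$ is bounded in $L^q$, and by \eqref{po} so is $w$. It follows that $\NN(x_n)$ converges for every $\NN$. By \eqref{reg} and \eqref{po}, the distance in $L^q$ from $x_{n+1}$ to a fixed bounded subset of $BV\cap L^q$ tends to zero. Hence $(x_n)$ is relatively compact in $L^p$ for $p<q$.

Suppose that $|x_n|_N\le c_0/4$ for some large $n$. Then $S(1-\theta_n)x_n=0$, so $|x_{n+1}|_q\le4\ep_n|x_n|_q$, and in particular $|x_{n+1}|_N\le c_0/4$. By induction $|x_j|_q$ decays faster than any exponential, which contradicts $|x_j|_q\ge8^{-j}$. So the cluster points of $(x_n)$ are nonzero.

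{\it Step 3.} Let $x_n\to v$ and $\theta_n\to\theta$ along a subsequence, and put $u(s)=S(s)v$. Then $u(1)=0$ and $x_{n+1}\to u(1-\theta)/\theta$. By \eqref{key} and homogeneity, $|u(s)|_2/(1-s)$ is nonincreasing. Since $|x_n|_2$ converges, this quotient equals $|v|_2$ on $[0,1-\theta]$. On that interval we have, almost everywhere,
$$\phi(u)=-\langle u',u\rangle=(1-s)|v|_2^2,\qquad|u'|_2^2=-\frac d{ds}\phi(u)=|v|_2^2 .$$
Expanding the square gives $|u'+u/(1-s)|_2^2=0$. Thus $u(s)=(1-s)v$ there, and $v\in\partial\phi(v)$. By \eqref{po}, along the same subsequence $w\to v$ uniformly on $[t_n,t_{n+1}]$. So $w$ is relatively compact and has the same cluster points as $(x_n)$. \qed

\section{Selection of flat profiles}

For $0\ne y\in L^N$ and $k>0$, define
$$\Theta(y)=\frac{|y|_1}{|y|_2},\qquad\Gamma_k^\pm(y)=\Big|\Big(\pm\frac y{T(y)}-k\Big)^+\Big|_2 .$$
These functionals are continuous and unchanged when $y$ is multiplied by a positive number. Since $T=1$ on eigenfunctions, Proposition \ref{rate} shows that, almost surely on $\{\tau<\infty\}$,
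\begin{equation}\label{conv}
\Theta(X(t))\mbox{ and all }\Gamma_k^\pm(X(t))\mbox{ converge as }t\uparrow\tau .
\end{equation}
It also shows that $X/T(X)$ and $w$ have the same cluster points. The next lemma says that near a non-flat eigenfunction one of these functionals moves by a fixed amount, with a probability that does not depend on the size of the solution.

\begin{lemma}\label{unst}
Assume {\rm(H2)}, and let $v\in L^N$ be a non-flat eigenfunction. There are a functional $\Gamma$ among the $\Gamma_k^\pm$ and numbers $\eta,\omega,c_1,r_0>0$ with the following property. If $T(y)=1$, $|y-v|_N\le\eta$ and $0<r\le r_0$, then the solution with $X(0)=ry$ satisfies
$$\PP\Big[\osc_{[0,\tau)}\Theta(X)+\osc_{[0,\tau)}\Gamma(X)\ge\omega\Big]\ge c_1 .$$
\end{lemma}

\pf{Proof} By symmetry we may assume that $M:=\operatorname{ess\,sup}v=|v|_\infty\in(0,\infty]$. There is $k\in(0,M)$ with $|\{v>k\}|^{1/2}<\Theta(v)$. This is clear if $M=\infty$. Otherwise it follows from
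$$\Theta(v)\ge|v|_2/M>|\{v=M\}|^{1/2},$$
where the last inequality is strict because $v$ is not flat.

Put $f=(v-k)^+$ and $\Gamma=\Gamma_k^+$. Then $\Gamma(v)=|f|_2>0$, and $\Theta(f)<\Theta(v)$ by the Cauchy--Schwarz inequality. Fix $\omega>0$ so small that
\begin{equation}\label{om}
|g|_1\le|f|_1+\omega,\quad|g|_2\ge|f|_2-5\omega\quad\Longrightarrow\quad g\ne0,\quad\Theta(g)\le\Theta(v)-2\omega .
\end{equation}
We take $\eta\le1$ so small that $\Theta(y)$ and $\Gamma(y)$ are within $\omega$ of $\Theta(v)$ and $\Gamma(v)$. It then suffices to find, with probability at least $c_1$, a time at which $X\ne0$ and either $\Theta(X)\le\Theta(v)-2\omega$ or $\Gamma(X)\le\Gamma(v)-2\omega$.

Set $X^r(t)=X(rt)/r$ and $\delta=K\sqrt r\le1$. We shall choose, in this order, a function $\psi$, the large number $K$, and then $\eta$ and $r_0$. Constants $C$ may depend on $v$ but not on these choices.

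Let $\Phi_s=e^sS(1-e^{-s})y$ be the rescaled deterministic orbit. It satisfies
$$\partial_s\Phi_s\in\Phi_s-\partial\phi(\Phi_s),\quad T(\Phi_s)=1,\quad|\Phi_s|_N\le|y|_N,\quad|\Phi_s-v|_2\le e^s|y-v|_2 ,$$
the third property by \eqref{key}. For $0\le t\le1$ define
$$\chi=2\cdot\one_{[0,1/2]},\qquad\varrho(t)=1-t+\delta\int_0^t\chi,\qquad s(t)=\int_0^t\frac1\varrho .$$
Then $\varrho(1)=\delta$, $e^{s(1/2)}\le2$ and $e^{s(1)}\le3/\delta$. Put $\bar y=\Phi_{s(1)}$.

\medskip{\it Case 1: $\Gamma(\bar y)\le\Gamma(v)-3\omega$.} Let $t_1=1-e^{-s(1)}$. By Lemma \ref{stab} with $b=0$ and $F=0$, with probability at least $\frac12$,
$$|e^{s(1)}X^r(t_1)-\bar y|_N\le C\sqrt r/\delta=C/K .$$
Recall that $T(\bar y)=1$ and $|\bar y|_N\le|v|_N+1$. For large $K$, \eqref{T} now gives $X^r(t_1)\ne0$ and $\Gamma(X^r(t_1))\le\Gamma(v)-2\omega$.

\medskip{\it Case 2: $|(\bar y-k)^+|_2=\Gamma(\bar y)>|f|_2-3\omega$.} For $g\in L^N$, let $U_g$ solve \eqref{det} with $U_g(0)=y$ and $F=\delta\chi g$. Since $S(1)y=0$, \eqref{comp} gives
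\begin{equation}\label{L1}
|U_f(1)|_1\le\delta|f|_1 .
\end{equation}
Since $f\ge v-k$, \eqref{comp} with $p=\infty$ gives $U_f(1)\ge U_v(1)-\delta k$. Next, $\partial\phi$ is homogeneous of degree zero, so $\varrho(t)\Phi_{s(t)}$ solves \eqref{det} with datum $y$ and source $\delta\chi\Phi_{s(t)}$. Therefore $|U_v(1)-\delta\bar y|_2\le2\delta|y-v|_2$. Combining these facts, we get for small $\eta$
\begin{equation}\label{L2}
|U_f(1)|_2\ge|(U_v(1)-\delta k)^+|_2\ge\delta\big(|(\bar y-k)^+|_2-C\eta\big)\ge\delta\big(|f|_2-4\omega\big).
\end{equation}

We now let the noise imitate the source $\delta\chi f$. The function $f$ is the product of $v$ and a bounded function. The span of the $e_k$ is uniformly dense in $C_0(\OO)$. Hence $|\psi v-f|_N$ can be made as small as we wish with $\psi$ in this span. Set
$$b(t)=\frac\delta r\,\frac{\chi(t/r)}{1-t/r}\,\psi,\qquad0\le t<r .$$
By (H2), $\|b\|_*^2\le C_\psi\delta^2/r=C_\psi K^2$, a bound independent of $r$. Also $\int_0^r|b|_\infty dt\le2\delta|\psi|_\infty\le1$ for small $r_0$. We apply Lemma \ref{stab} twice with $p=N$. With $F=0$, and using $S(t)v=(1-t)v$, it gives
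$$\big\|\,|X^r(t)-(1-t)v|_N\big\|\le\eta+C(\sqrt r+\delta|\psi|_\infty),\qquad0\le t\le1 .$$
With $U(t)=rU_f(t/r)$ it gives
\begin{align*}
\delta^{-1}\big\|\,|X^r(1)-U_f(1)|_N\big\|&\le\frac CK+C\sup_{t\le1/2}\Big\|\,\Big|\frac{\psi X^r(t)}{1-t}-f\Big|_N\Big\|\\
&\le\frac CK+C|\psi v-f|_N+C|\psi|_\infty\big(\eta+\sqrt r+\delta|\psi|_\infty\big).
\end{align*}
Choosing $\psi,K,\eta,r_0$ in the stated order makes the right side arbitrarily small. So, with $\QQ$-probability at least $\frac12$, the function $g=X^r(1)/\delta$ is within $\omega$ of $U_f(1)/\delta$ in both $L^1$ and $L^2$. On this event, \eqref{om}, \eqref{L1} and \eqref{L2} give $X(r)\ne0$ and $\Theta(X(r))\le\Theta(v)-2\omega$. By \eqref{gir}, the event has $\PP$-probability at least $c_1=\frac14e^{-C_\psi K^2}$. \qed

\pf{Proof of Theorem \ref{main}(ii)} Fix a non-flat eigenfunction $v\in L^N$, with the data of Lemma \ref{unst}. Define the stopping times
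$$\sigma_n=\inf\big\{t<\tau:\ T(X(t))\le1/n,\ \ |X(t)/T(X(t))-v|_N\le\eta\big\},$$
with $\inf\emptyset=\infty$. Let $A_n$ be the event that $\sigma_n<\tau<\infty$ and that the oscillations of $\Theta(X)$ and $\Gamma(X)$ on $[\sigma_n,\tau)$ add up to at least $\omega$. On $\{\sigma_n<\infty\}$ we have $|X(\sigma_n)|_N\le C/n$. So the strong Markov property, Lemma \ref{unst} and \eqref{small} give, for large $n$,
$$\PP[A_n]\ge(c_1-C/n)\,\PP[\sigma_n<\infty].$$
The sequence $(\sigma_n)$ is nondecreasing. If $\tau$ and all the $\sigma_n$ are finite, then $\sigma_n\uparrow\tau$, because $T(X(\cdot))$ is continuous and positive before $\tau$. Hence $\one_{A_n}\to0$ almost surely, by \eqref{conv}. It follows that almost surely some $\sigma_n$ is infinite. Thus almost surely no cluster point of $w$ lies in the open ball of radius $\eta$ about $v$.

Since $L^N$ is separable, countably many of these balls cover all non-flat eigenfunctions in $L^N$. So every cluster point $v$ is flat. Its sign, height and volume are determined by $|v^+|_2$, $|v^-|_2$ and $|v|_1$, which do not depend on $v$ by Proposition \ref{rate}. \qed

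\section{Uniqueness of the profile}

We first recall the regularity of level sets. Let $H\in\partial\phi(u)$ with $|H|_q\le\Lambda$. By \eqref{sub} and the convexity of $\OO$, every bounded set $F\subset\rr^N$ satisfies
\begin{equation}\label{cal}
\int_FH\,d\xi\le\Per(F\cap\OO)\le\Per(F).
\end{equation}
By the coarea formula and lower semicontinuity, equality holds for $F=\{u>\lambda\}$, for every $\lambda>0$. So these level sets minimize $\Per(F)-\int_FH\,d\xi$. In particular they are almost minimizers of perimeter in $\rr^N$, with error $C\Lambda r^{N-N/q}$ in balls of radius $r$. Let $\mathcal M_\Lambda$ be the class of all these level sets, each represented by its closed support. Since $q>N$, the theory of Massari and Tamanini \cite{M,T} gives the following.
\begin{itemize}
\item[(R1)] If $E\in\mathcal M_\Lambda$, then $|\partial E|=0$. For $r\le1$ we have $|B_r(\xi)\cap E|\ge cr^N$ if $\xi\in E$, and $|B_r(\xi)\setminus E|\ge cr^N$ if $\xi\notin E$. Here $c=c(N,q,\Lambda)$.
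\item[(R2)] If $N\le7$, then $\partial E$ is a $C^1$ hypersurface. If $E_j\to E$ in $L^1$ within $\mathcal M_\Lambda$, then $\partial E_j\to\partial E$ in the Hausdorff distance and locally as $C^1$ graphs.
\end{itemize}

\pf{Proof of Theorem \ref{main}(iii)} We argue along one path for which (i), (ii) and \eqref{po} hold. We may assume that the cluster points are $h\one_E$ with $h>0$. These sets $E$ belong to one class $\mathcal M_\Lambda$ and have the same perimeter $P=h|E|$. By \eqref{cal},
\begin{equation}\label{both}
\Per(F)\ge h|F\cap E|\quad\mbox{for all bounded }F\subset\rr^N .
\end{equation}
Fix a cluster point $h\one_{E_0}$ and suppose that $w$ does not converge to it. For every small $\eta>0$ there are then times $s_j<s_j'<\tau$, with $s_j\to\tau$, such that
$$w(s_j)\to h\one_{E_0},\qquad\max_{s_j\le t\le s_j'}|w(t)-h\one_{E_0}|_1=|w(s_j')-h\one_{E_0}|_1=\eta .$$
Let $\KK$ be the family of sets $E$ such that $h\one_E$ is a cluster point of a sequence $w(s_j'')$ with $s_j''\in[s_j,s_j']$. It contains $E_0$ and at least one other set. Let $K^+$ be the union and $K^-$ the intersection of its members. The following lemma is proved in the Appendix.

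\begin{lemma}\label{env}
There are sets $E^-$ and $E^+$ such that, up to null sets,
$$\operatorname{int}K^-\subset E^-\subset E\subset E^+\subset\overline{K^+}\quad\mbox{for all }E\in\KK,$$
and such that $\Per(E^+)\le P$ and $\Per(E^-)\le h|E^-|$.
\end{lemma}

\pf{Proof of Theorem \ref{main}(iii) (continued)} Let $D_R$ be the ball of radius $R$ in $\rr^{N-1}$. By (R2) there are finitely many cylinders, independent of $\eta$ and each of the form $D_\rho\times(-\rho,\rho)$ in suitable coordinates, with the following properties for small $\eta$.
\begin{itemize}
\item The narrower cylinders $D_{\rho/2}\times(-\rho,\rho)$ cover $E\triangle E_0$ for all $E\in\KK$.
\item In each cylinder, every $E\in\KK$ is the subgraph of a function $f_E$ with $|f_E|\le\rho/2$ and $|\na f_E|\le1$.
\item $\sup_{E\in\KK}|f_E-f_{E_0}|_\infty\to0$ as $\eta\to0$.
\end{itemize}
Fix one cylinder. In it, $E^+$ and $E^-$ are the subgraphs of the $1$-Lipschitz functions $f^+=\sup_Ef_E$ and $f^-=\inf_Ef_E$. Put $g=f^+-f^-\ge0$.

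Near a point where $g>0$ we have $f^+>f_E$ for some $E\in\KK$. A small perturbation of $f^+$ near this point turns $E^+$ into a set $F$ that still contains $E$. By \eqref{both}, $\Per(F)\ge P\ge\Per(E^+)$. In the same way, a small local perturbation of $f^-$ gives a set $F$ contained in some member of $\KK$, and then $\Per(F)-h|F|\ge0\ge\Per(E^-)-h|E^-|$. Taking first variations, we find that weakly in the open set $\{g>0\}$
$$-\dv\frac{\na f^+}{\sqrt{1+|\na f^+|^2}}=0,\qquad-\dv\frac{\na f^-}{\sqrt{1+|\na f^-|^2}}=h .$$
Subtract these equations and test with $(g-\ep)^+\zeta^2$, where $\zeta\in C_c^1(D_\rho)$. Letting $\ep\to0$ gives
$$h\int g\zeta^2+c\int|\na g|^2\zeta^2\le2\int g|\zeta||\na g||\na\zeta|,\quad\mbox{and so}\quad h\int g\zeta^2\le C\int g^2|\na\zeta|^2 .$$
Let $m(R)=\int_{D_R}g$. Since $g$ is $2$-Lipschitz and $g\le\rho$, we have $\sup_{D_R}g\le Cm(R)^{1/N}$ for $\rho/2\le R\le\rho$. Therefore
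$$m(R')\le C(R-R')^{-2}m(R)^{1+1/N},\qquad\rho/2\le R'<R\le\rho .$$
The numbers $m_i=m(\rho/2+2^{-i-1}\rho)$ thus satisfy $m_{i+1}\le C4^im_i^{1+1/N}$, with $C$ independent of $\eta$. For small $\eta$, $m_0$ is so small that $m_i\to0$. Hence $g=0$ on $D_{\rho/2}$. This holds in every cylinder, so $\KK=\{E_0\}$, which is a contradiction. \qed

\section{Almost sure extinction}

The proof of Theorem \ref{ext} rests on two lemmas. For $0<a\le1$, call a Lipschitz function $\rho$ \emph{$a$-admissible} if it is $C^2$ near $\overline\OO\cap\{\rho\ge0\}$ and, on this set,
$$0<|\na\rho|\le1/a,\qquad\dv n\ge a,\quad\mbox{where }n=\na\rho/|\na\rho| .$$

\begin{lemma}\label{peel}
Let $\rho$ be $a$-admissible. Put $\nu=a^{1+N/q}$, $\theta=1/(q+N+1)$ and $m=\sup_{\OO\cap\{\rho>0\}}\mu$.
\begin{itemize}
\item[\rm(i)] Let $\lambda\ge0$. Almost surely, once $X$ vanishes on $\{\rho>\lambda\}$, it does so at all later times.
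\item[\rm(ii)] With $C$ independent of $\rho$ and $a$,
$$\PP\big[X(t)\not\equiv0\mbox{ on }\{\rho>\nu t\}\big]\le Ce^{Cmt}\Big(1+\frac1{\nu t}\Big)\Big(\int|x|^q\rho^+d\xi\Big)^\theta .$$
\end{itemize}
\end{lemma}

\pf{Proof} Let $f=|X|^{q-1}$ and $\zeta=(\rho-\lambda)^+$. Since $|\na\zeta|=n\cdot\na\zeta$, integration by parts gives
\begin{equation}\label{D}
D_\zeta:=\int\zeta|\na f|-\int f|\na\zeta|=\int\zeta\big(|\na f|+n\cdot\na f+f\dv n\big)\ge a\int\zeta f .
\end{equation}
The second expression shows that $D_\zeta$ decreases as $\lambda$ increases. With $c_q=q(q-1)/2+q\kappa$, It\^o's formula yields
\begin{equation}\label{loc}
d\int|X|^q\zeta\le\Big(-qD_\zeta+c_q\int\mu|X|^q\zeta\Big)dt+dM .
\end{equation}
So $e^{-Ct}\int|X|^q\zeta$ is a nonnegative supermartingale, which proves (i).

For (ii), take $\lambda=\nu t$ and $I=\int|X|^q\zeta$. Inequality \eqref{loc} gains a term from $\partial_t\zeta$ and becomes
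$$dI\le(-\nu\Delta+CmI)\,dt+dM,\qquad\Delta:=\int_{\{\zeta>0\}}|X|^q+\frac{D_\zeta}\nu .$$
Let $0<\eta\le1$ and $\tilde\zeta=(\zeta-\eta)^+$. By \eqref{D},
$$|f\tilde\zeta|_1\le\frac{D_\zeta}a,\qquad|\na(f\tilde\zeta)|_1\le D_{\tilde\zeta}+2\int f|\na\tilde\zeta|\le D_\zeta+\frac2{a\eta}\int f\zeta\le\frac{3D_\zeta}{a^2\eta}.$$
With $q'=q/(q-1)$, the Sobolev and H\"older inequalities give $|f\tilde\zeta|_{q'}\le C\eta^{-N/q}D_\zeta/\nu$. On $\{\zeta>2\eta\}$ we have $\zeta\le2\eta^{1-q'}\tilde\zeta^{q'}$. Splitting $I$ at the level $\zeta=2\eta$, we obtain
$$I\le2\eta\Delta+C\eta^{-(N+1)/(q-1)}\Delta^{q'} .$$
If $0<\Delta\le1$, the choice $\eta=\Delta^{1/(q+N)}$ gives $I\le C\Delta^{1/(1-\theta)}$. So in all cases $\Delta\ge c(I\wedge1)^{1-\theta}$. Now (ii) follows from Lemma \ref{hit} and (i). \qed

Next we use the rescaling of \cite[Proposition 5.1(ii)]{BR}. With $V(t)=W(t)+(\kappa-\frac12)\mu t$, the process $Y=e^{-V}X$ satisfies
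\begin{equation}\label{Y}
\partial_tY=e^{-V}\dv z .
\end{equation}
Let $0\le\chi\in C_c^1(\OO)$. Test \eqref{Y} with $\chi^q|Y|^{q-2}Y$ and drop the term containing $z\cdot\na X\ge0$. This gives $\frac d{dt}|\chi Y|_q\le q|\na(\chi e^{-V})|_q$. The integrated inequality holds almost surely for all such $\chi$ at once. We may therefore replace $\chi$ by $\chi e^{V(t)}$, where $t$ is the final time:
\begin{equation}\label{duh}
|\chi X(t)|_q\le|\chi e^{V(t)-V(s)}X(s)|_q+q\int_s^t|\na(\chi e^{V(t)-V(r)})|_q\,dr,\qquad s\le t .
\end{equation}

\begin{lemma}\label{rec}
Let $\kappa\le\frac12$ and $\mu_1\ne0$. Every $\xi_0\in\OO$ has a deterministic neighborhood $B$ such that $\liminf_{t\to\infty}\|X(t)\|_{L^q(B)}<\infty$ almost surely.
\end{lemma}

\pf{Proof} Take $\chi\in C_c^1(B_\ep(\xi_0))$ with $0\le\chi\le1$ and $\chi=1$ on $B=B_{\ep/2}(\xi_0)$. Since $\mu(\xi_0)>0$, the process $W(\cdot,\xi_0)$ is a nondegenerate Brownian motion. Define $\sigma_0=0$ and
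$$L_n=1\vee\log|\chi X(\sigma_n)|_q,\qquad\sigma_{n+1}=\inf\{t>\sigma_n:\ W(t,\xi_0)-W(\sigma_n,\xi_0)=-L_n\}.$$
Write
$$\sigma_{n+1}-\sigma_n=L_n^2R_n,\qquad\sup_{\sigma_n\le r,r'\le\sigma_{n+1}}|\na W(r)-\na W(r')|_\infty=L_nG_n .$$
By Brownian scaling, the pair $(R_n,G_n)$ is independent of $\mathcal F_{\sigma_n}$, and its law depends neither on $n$ nor on $\ep$. In particular $\sigma_n\to\infty$. We have $\PP[R_n>\lambda]\le C\lambda^{-1/2}$ and, by (H1),
$$\PP[G_n>\lambda]\le\PP[R_n>\lambda]+\PP\Big[2\sup_{t\le\lambda}|\na W(t)|_\infty>\lambda\Big]\le C\lambda^{-1/2}.$$

On $[\sigma_n,\sigma_{n+1}]$, the function $W(\cdot,\xi_0)$ attains its minimum at the right endpoint. Since $\kappa\le\frac12$, on the support of $\chi$ we get
$$V(\sigma_{n+1})-V(r)\le\ep L_nG_n\quad(\sigma_n\le r\le\sigma_{n+1}),\qquad V(\sigma_{n+1})-V(\sigma_n)\le\ep L_nG_n-L_n .$$
So \eqref{duh} gives $|\chi X(\sigma_{n+1})|_q\le C_\ep e^{\ep L_nG_n}L_n^4(1+R_n+G_n)^2$. Taking logarithms,
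$$L_{n+1}\le\ep G_nL_n+4\log L_n+2\log(1+R_n+G_n)+C_\ep .$$
Choose $\ep$ with $\E(\ep G_n)^{1/4}\le\frac14$. Then $\E L_{n+1}^{1/4}\le\frac12\E L_n^{1/4}+C$. By Fatou's lemma, $\liminf_nL_n<\infty$ almost surely. \qed

\pf{Proof of Theorem \ref{ext}} Let $\kappa\le\frac12$.

{\it Step 1. The support leaves the boundary.} Let $d$ be the signed distance to $\partial\OO$, positive inside. It is concave, and smooth near $\partial\OO$. Put
$$\rho_\ep=2+|\xi|^2-d(\xi)/\ep,\qquad\OO_\ep=\overline\OO\cap\{\rho_\ep\le1\}.$$
Then $\OO_\ep$ is a compact convex subset of $\OO$. For small $\ep$, on $\overline\OO\cap\{\rho_\ep\ge0\}$ we have $d\le C\ep$, $0<|\na\rho_\ep|\le2/\ep$ and $D^2\rho_\ep\ge2\,\mathrm{Id}$. So $\rho_\ep$ is $(\ep/2)$-admissible. By (H1), $\mu\le Cd^2$, and hence $m\le C\ep^2$.

Apply Lemma \ref{peel} with $t=1/\nu$. As $\ep\to0$, we have $mt\le C\ep^{1-N/q}\to0$ and $\int|x|^q\rho_\ep^+\to0$. So almost surely there is an integer $j$ such that $\supp X(t)\subset\OO_{1/j}$ for all large $t$.

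{\it Step 2. A cap of bounded mass is removed with positive probability.} Fix a small $\ep$, a point $\xi_1\in\rr^N$, radii $0<R<R'$ and $M>0$. The function $\rho=|\xi-\xi_1|-R$ is $a$-admissible for some $a$. Define
$$A=\{\supp X(t)\subset\overline B_{R'}(\xi_1)\mbox{ for all large }t\},\qquad\mathcal G=\Big\{y\in L^q:\ \supp y\subset\OO_\ep,\ \int|y|^q\rho^+\le M\Big\}.$$
We claim that the probability of $A$ is bounded below by a positive constant for initial data in $\mathcal G$.

By Lemma \ref{peel}(i), such a solution stays supported in $\OO_\ep$, where $e_1\ge c>0$. Take $b=-Le_1$ on $[0,1]$. Under $\QQ$, inequality \eqref{loc} with $\zeta=\rho^+$ has the extra drift $q\int b|X|^q\rho^+$. So $\E_\QQ\int|X(1)|^q\rho^+\le Me^{C-cL}$. Given $\delta>0$, choose $L$ large and use \eqref{gir}. This shows that $\PP[\int|X(1)|^q\rho^+\le\delta]$ is bounded below on $\mathcal G$. If $\delta$ is small, Lemma \ref{peel} with $t=(R'-R)/\nu$ shows that, on this event, $A$ has conditional probability at least $\frac12$. The claim follows.

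The event $A$ is invariant under time shifts. By the Markov property and L\'evy's zero--one law, $A$ occurs almost surely on the event that $X(t)\in\mathcal G$ for arbitrarily large rational $t$. This holds simultaneously for all rational choices of the parameters.

{\it Step 3. Conclusion.} Cover $\OO$ by countably many of the neighborhoods in Lemma \ref{rec}. Let $K$ be the intersection of $\overline\OO$ with all closed balls, of rational center and radius, that contain $\supp X(t)$ for all large $t$. By Step 1, $K\subset\OO$. By compactness, every open set containing $K$ contains $\supp X(t)$ for all large $t$. In particular, $\tau<\infty$ if $K$ is empty.

Suppose that $K$ is not empty. Take a point of $K$ farthest from some point outside $\overline\OO$, and move the latter further away along the same line. This gives a point $\xi_0\in K$ that is the unique farthest point of $K$ from some $\xi_1\ne\xi_0$. Let $B$ be a member of the cover that contains $\xi_0$. After moving $\xi_1$ slightly, we may assume that it is rational and that
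$$K\subset B_R(\xi_1)\cup B\quad\mbox{for some rationals }0<R<R'<|\xi_0-\xi_1| .$$
For large $t$, the part of $\supp X(t)$ outside $B_R(\xi_1)$ lies in $B$. By Step 1, Lemma \ref{rec} and continuity, there are rational $\ep$ and $M$ such that $X(t)\in\mathcal G$ at arbitrarily large rational times. Step 2 then gives $K\subset\overline B_{R'}(\xi_1)$, which contradicts $\xi_0\in K$. Hence $\tau<\infty$ almost surely.

\medskip Finally, let $\kappa>\frac12$, and fix $0\le\chi\in C_c^1(\OO)$, $\chi\ne0$. By \eqref{Y},
$$\langle Y(t),\chi\rangle\ge\langle x,\chi\rangle-Z,\qquad Z=\int_0^\infty|\na(\chi e^{-V(r)})|_1\,dr .$$
Since $W(t)/t\to0$ in $C^1(\overline\OO)$ and $\mu\ge c>0$ on $\supp\chi$, the variable $Z$ is almost surely finite. It does not depend on $x$. So $\PP[\tau=\infty]\ge\PP[Z<\langle x,\chi\rangle]>0$ when $x$ is a large constant. \qed

\section{Appendix. (Proof of Lemma \ref{env})}

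We first replace $w$ by a piecewise deterministic orbit. In the notation of Section 5, put
$$\hat w(t)=\frac{S(t-t_n)X(t_n)}{\tau-t},\qquad t_{n+1}\le t<t_{n+2}.$$
On this interval $\frac14\le(t-t_n)/r_n\le\frac{15}{16}$. So $|\hat w-w|_q\le C\ep_n$ there by \eqref{po}, and the jump of $\hat w$ at $t_n$ has $L^1$ norm at most $C\ep_n$. By \eqref{reg}, between jumps
\begin{equation}\label{hat}
(\tau-t)\,\hat w'=\hat w-H,\qquad H(t)\in\partial\phi(\hat w(t)),\quad|H(t)|_q\le\Lambda .
\end{equation}
The last two properties hold for every $t$ near $\tau$. Thus the level sets $\{\hat w(t)>\lambda\}$, $\lambda>0$, belong to $\mathcal M_\Lambda$.

For a set $F$, write $F^{[a]}=\{\dist(\cdot,F)<a\}$ and $F_{[a]}=\{\dist(\cdot,F^c)>a\}$. Fix $a_0>0$ and $0<\ell<h/4$. As $j\to\infty$, the $L^1$ distance from $\hat w(t)$ to $\{h\one_E:E\in\KK\}$ tends to zero uniformly on $[s_j,s_j']$. By (R1), for large $j$, all $t\in[s_j,s_j']$ and all $\lambda\in[\ell,h-\ell]$,
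\begin{equation}\label{haus}
(K^-)_{[a_0]}\subset\{\hat w(t)>\lambda\}\subset(K^+)^{[a_0]},\qquad(E_0)_{[a_0]}\subset\{\hat w(s_j)>\lambda\}\subset E_0^{[a_0]} .
\end{equation}
Below, inclusions hold up to null sets. We repeatedly use the submodularity inequality $\Per(F\cap F')+\Per(F\cup F')\le\Per(F)+\Per(F')$.

\medskip{\it The outer set.} For $a\ge a_0$, let $F_a$ be the largest minimizer of
$$\Per(F)-2\ell|F|\quad\mbox{subject to}\quad E_0^{[a]}\subset F\subset(K^+)^{[a]} .$$
It exists by compactness and submodularity. We have
\begin{equation}\label{shift}
F_a+\xi\subset F_{a+r}\quad\mbox{for }|\xi|\le r .
\end{equation}
Indeed, $F_a+\xi$ is a minimizer for the translated constraints. Its intersection with $F_{a+r}$ satisfies those constraints, and its union with $F_{a+r}$ satisfies the constraints for $a+r$. By submodularity the union is a minimizer for $a+r$, so it lies in $F_{a+r}$.

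We now propagate the property
\begin{equation}\label{prop}
\hat w(t)\le\lambda\quad\mbox{a.e. outside }F_a,
\end{equation}
where $\ell\le\lambda\le2\ell$. By \eqref{haus}, it holds at $t=s_j$ with $\lambda=\ell$ and $a=a_0$.

Between jumps, let $L=\{\hat w(t)>\lambda\}$. By \eqref{haus}, $L\cup F_a$ is a competitor for $F_a$. Using in turn the minimality of $L$, submodularity and the minimality of $F_a$, we get
$$\int_{L\setminus F_a}H\ge\Per(L)-\Per(L\cap F_a)\ge\Per(L\cup F_a)-\Per(F_a)\ge2\ell|L\setminus F_a| .$$
By \eqref{hat}, the function $m(t)=\int_{F_a^c}(\hat w-\lambda)^+$ therefore satisfies $(\tau-t)m'\le m$. So \eqref{prop} persists until the next jump.

Consider a jump at time $t$, of $L^1$ norm at most $\ep$, and suppose that \eqref{prop} holds just before it. Then $L=\{\hat w(t)>\lambda+\sqrt\ep\}$ satisfies $|L\setminus F_a|\le\sqrt\ep$. By (R1), every ball of radius $r=C\ep^{1/(2N)}$ centered in $L$ meets $F_a$ in a set of positive measure. By \eqref{shift} and Fubini's theorem, $L\subset F_{a+r}$. So \eqref{prop} holds after the jump with $\lambda+\sqrt\ep$ and $a+r$ in place of $\lambda$ and $a$.

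The jumps decay geometrically. For large $j$, the total increase of $\lambda$ on $[s_j,s_j']$ is therefore less than $\ell$, and that of $a$ is less than $a_0$. Hence $\hat w\le2\ell$ outside $F_{2a_0}$ throughout $[s_j,s_j']$. It follows that $E\subset F_{2a_0}$ for all $E\in\KK$. By minimality,
$$\Per(F_{2a_0})\le\Per\big(E_0^{[2a_0]}\big)+C\ell .$$
Since $\partial E_0$ is a compact $C^1$ hypersurface, $|E_0^{[a]}\setminus E_0|/a\to P$ as $a\to0$. The coarea formula then gives $\liminf_{a\to0}\Per(E_0^{[a]})\le P$. Let $a_0$ and $\ell$ tend to zero along a suitable sequence. An $L^1$ limit $E^+$ of the sets $F_{2a_0}$ has the required properties.

\medskip{\it The inner set.} Let $G_a$ be the smallest minimizer of
$$\Per(G)-(h-2\ell)|G|\quad\mbox{subject to}\quad(K^-)_{[a]}\subset G\subset(E_0)_{[a]} .$$
As in \eqref{shift}, $G_{a+r}\subset G_a+\xi$ for $|\xi|\le r$. We propagate the property that $\hat w(t)\ge\lambda$ a.e.\ on $G_a$, where $h-2\ell\le\lambda\le h-\ell$. It holds at $t=s_j$ with $\lambda=h-\ell$ and $a=a_0$.

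Between jumps, with $L=\{\hat w(t)>\lambda\}$, the set $L\cap G_a$ is a competitor for $G_a$ by \eqref{haus}. Hence
$$\int_{G_a\setminus L}H\le\Per(L\cup G_a)-\Per(L)\le\Per(G_a)-\Per(L\cap G_a)\le(h-2\ell)|G_a\setminus L| .$$
So $m(t)=\int_{G_a}(\lambda-\hat w)^+$ satisfies $(\tau-t)m'\le m$ and remains zero. At a jump of norm at most $\ep$, the set $L=\{\hat w(t)>\lambda-\sqrt\ep\}$ satisfies $|G_a\setminus L|\le\sqrt\ep$. The second estimate in (R1) then gives $G_{a+r}\subset L$, with $r$ as before.

It follows that $G_{2a_0}\subset E$ for all $E\in\KK$. Compare $G_{2a_0}$ with $(E_0)_{[2a_0]}$ and use $\liminf_{a\to0}\Per((E_0)_{[a]})\le P=h|E_0|$. Along a suitable sequence $a_0,\ell\to0$, the sets $G_{2a_0}$ converge to a set $E^-\supset\operatorname{int}K^-$ with $\Per(E^-)\le h|E^-|$. \qed

\end{document}
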